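\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}[2]{\dot F^{-\alpha,#1}_{#2}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Well-posedness, ill-posedness and non-uniqueness for the hyperdissipative Navier--Stokes equations in Triebel--Lizorkin type spaces}
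\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Navier--Stokes equations on $\R^n$, $n\ge2$, with dissipation $(-\Delta)^\alpha$, $\alpha>1$. For $n=3$ and $\alpha<\frac54$, Deng and Yao proved well-posedness in the critical space $\F{r}{q_\alpha}$, $q_\alpha=\frac{n}{\alpha-1}$, for $r=2$, and norm inflation for $r>2$. We replace $L^{q_\alpha}$ by any Banach lattice $E$ with the Fatou and extrapolation properties, and settle the dichotomy for all $\alpha>1$ and $1\le r\le\infty$. Well-posedness holds exactly when $r\le2$, $\alpha<1+\frac n2$, and the Riesz potential of order $\alpha-1$ satisfies a quadratic inequality on $E$. Among these spaces there is a largest well-posed one, defined by a capacitary condition. The weaker Carleson condition of Koch and Tataru is not enough: for every $1<\alpha<1+\frac n2$ there are nonzero global solutions with zero datum which are smooth for $t>0$ and arbitrarily small in the Koch--Tataru norm. The possible rates of growth of such solutions as $t\to0$ are determined by a Dini condition. Finally, every smooth flow with Schwartz datum is approximated by solutions whose data are arbitrarily small both in the Carleson norm and in $\F{r}{q_\alpha}$, $r>2$.
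\end{abstract}

{\small\noindent\textbf{Keywords:} Generalized Navier--Stokes equations; Triebel--Lizorkin space; Sobolev multiplier; norm inflation; non-uniqueness.}

\section{Introduction}
This paper is concerned with the generalized Navier--Stokes equations (gNS)
\begin{equation}\label{gNS}
\left\{\begin{aligned}
&\partial_tu+(-\Delta)^\alpha u+u\cdot\nabla u+\nabla p=0,\\
&\nabla\cdot u=0,\\
&u(x,0)=u_0(x)
\end{aligned}\right.
\end{equation}
on $\R^n\times(0,\infty)$, with $n\ge2$ and $\alpha>1$. They are invariant under $u\mapsto\lambda^{2\alpha-1}u(\lambda x,\lambda^{2\alpha}t)$. We shall always write
\[
\gamma=\alpha-1,\qquad \beta=\frac1{2\alpha},\qquad d=n-2\gamma,\qquad q_\alpha=\frac n\gamma .
\]

For $\alpha=1$, Koch and Tataru \cite{KT} solved \eqref{gNS} for small data in $BMO^{-1}$, and Bourgain and Pavlovi\'c \cite{BP} found norm inflation in the largest critical space $\dot B^{-1,\infty}_\infty$. For $\alpha>1$ the obstruction already appears at the regularity $-\alpha$, which is higher than $1-2\alpha$. Table 1.1 collects the results closest to ours.

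\begin{center}\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|r|p{11.4cm}|}\hline
$\frac12<\alpha<1$ & Well-posed in $\dot B^{1-2\alpha,\infty}_\infty$ \cite{YZ}.\\\hline
$\alpha=1$ & Well-posed for small data in $BMO^{-1}$ \cite{KT}. Large solutions, smooth for $t>0$, are not unique \cite{CP}, even for smooth data \cite{CDP}.\\\hline
$1<\alpha<\frac54$ & For $n=3$: well-posed in $\F{2}{q_\alpha}$, norm inflation in $\F{r}{q_\alpha}$ for $r>2$ \cite{DY}.\\\hline
$\alpha>1$ & On the torus: norm inflation in $\dot B^{-\alpha,r}_\infty$ for $r>2$ \cite{CD}; non-uniqueness of smooth solutions for small data in $B^{-\alpha-\sigma,1}_\infty$, $\sigma>0$ \cite{CLY}.\\\hline
\end{tabular}\\[1ex]
Table 1.1
\end{center}
Non-uniqueness is also known for solutions that need not be smooth at positive times \cite{CH,Fu,LQZZ}. On the positive side, Lemari\'e-Rieusset \cite{LR} gave a general existence theory for small data based on parabolic Sobolev multipliers.

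Deng and Yao \cite{DY} asked for the largest well-posed space when $\alpha>1$. The obvious candidate is defined by the Koch--Tataru norm
\begin{equation}\label{KTnorm}
\sup_{t>0}t^{1-\beta}\|u(t)\|_{L^\infty}+\sup_{x,R}\Big(R^{-d}\int_0^{R^{2\alpha}}\!\!\int_{B(x,R)}|u|^2\,dy\,dt\Big)^{1/2}.
\end{equation}
For $\frac12<\alpha\le1$, data whose linear evolution is small in this norm have exactly one small solution. We show that this statement is false for every $1<\alpha<1+\frac n2$, and that the Carleson condition in \eqref{KTnorm} has to be replaced by a capacitary one. Table 1.2 summarizes our results, in notation defined below.

\begin{center}\small\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|r|p{11cm}|}\hline
$\alpha>1$ & $\F{r}{E}$ is well-posed if $r\le2$ and \eqref{Q} holds, and has norm inflation otherwise (Theorems \ref{T:wp}, \ref{T:ill}).\\\hline
$1<\alpha<1+\frac n2$ & The largest well-posed space of this form is $\F{2}{\cM}$. In the Carleson space $\F{2}{\cN}$ small solutions are not unique, and small data reach every smooth flow (Theorems \ref{T:nu}, \ref{T:flow}).\\\hline
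\end{tabular}\\[1ex]
Table 1.2
\end{center}

Let us describe the \emph{ideas}. The existence proof is the $L^{q_\alpha}_xL^2_t$ argument of \cite{DY}, written pointwise and combined with theorems of Maz'ya and Verbitsky \cite{MV}. Sobolev multipliers and the argument of Kalton and Verbitsky \cite{KV} were brought to this kind of equation in \cite{LR}, so the new part of the dichotomy is the converse. To prove it we use the high-high to low interaction of \cite{BP} and, as in \cite{CP,Pa}, prescribe its output by choosing the amplitudes of decaying waves. For $\alpha>1$ the high frequency limit can be identified exactly, for amplitudes of any size.

Non-uniqueness needs a different mechanism, because every scale has to stay small. From far away a decaying solution is seen only through its total stress $\iint u\otimes u$ modulo the identity matrix (compare \cite{BV}). We place many small copies of a solution on a lattice, with the critical ratio of size to spacing known from homogenization \cite{CM}. Their interaction changes the anisotropic part $m$ of the stress into about $m+cm^2$, with $c>0$. We iterate this along a Cantor set of dimension $d$. The resulting Riccati recursion has solutions which start from $m=0$ at infinitely small scales.

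We now define the spaces. Fix a smooth radial $\varphi\ge0$ supported in $\{\frac34\le|\xi|\le\frac83\}$ with $\sum_{j\in\mathbb Z}\varphi(2^{-j}\xi)=1$ for $\xi\ne0$, and put $\Delta_j=\varphi(2^{-j}D)$.

\begin{definition}
A Banach space $E\neq\{0\}$ of measurable functions on $\R^n$ (with $\|f\|_E=\infty$ for $f\notin E$) is \emph{admissible} if:
\begin{itemize}
\item[(E1)] $|f|\le\liminf|f_k|$ a.e.\ implies $\|f\|_E\le\liminf\|f_k\|_E$;
\item[(E2)] for every nondecreasing function $\Theta$ there is $C$ such that $\|g\|_E\le C\|f\|_E$ whenever $\int|g|^2w\le\Theta([w]_{A_2})\int|f|^2w$ for all Muckenhoupt weights $w\in A_2$.
\end{itemize}
For $1\le r\le\infty$, the space $\F{r}{E}$ consists of the $f\in\mathcal S'$ with $f=\sum_j\Delta_jf$ and
\[
\|f\|_{\F{r}{E}}=\big\|\,\|\{2^{-j\alpha}\Delta_jf\}\|_{\ell^r}\big\|_E<\infty .
\]
\end{definition}

No invariance under translations or dilations is assumed. Lebesgue, Lorentz and Morrey spaces are examples (Subsection \ref{S:app}), and $E=L^q$ gives $\F{r}{q}$. For $\gamma<n$ let $I=(-\Delta)^{-\gamma/2}$, with kernel $c|x|^{\gamma-n}$. The decisive condition on $E$ is
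\begin{equation}\tag{Q}\label{Q}
\alpha<1+\tfrac n2\qquad\text{and}\qquad\|I(f^2)\|_E\le C\|f\|_E^2\quad\text{for all }f\in E.
\end{equation}
When $\alpha<1+\frac n2$, that is $d>0$, the multiplier space $\cM$ and the Morrey space $\cN$ are defined by
\[
\|f\|_{\cM}=\sup_{\|g\|_{L^2}\le1}\|f\,Ig\|_{L^2},\qquad
\|f\|_{\cN}=\sup_{x,R}R^{-d/2}\|f\|_{L^2(B(x,R))}.
\]
Equivalently, $f\in\cM$ if $\int_K|f|^2$ is bounded by a multiple of the $\dot H^\gamma$ capacity of $K$ for all compact sets $K$ \cite{MV}, whereas $f\in\cN$ if this holds for balls. The path space $X_E(T)$ has the norm
\[
\|u\|_{X_E(T)}=\big\|\,\|u(x,\cdot)\|_{L^2(0,T)}\big\|_E+\sup_{0<t<T}t^{1-\beta}\|u(t)\|_{L^\infty},
\]
and $X_E=X_E(\infty)$. Since $R^n\int_{R^{2\alpha}}^\infty t^{2\beta-2}dt=CR^d$, the norm of $X_{\cN}$ is equivalent to \eqref{KTnorm}.

Let $S_t=e^{-t(-\Delta)^\alpha}$, let $\PP$ be the Leray projection, and let $\cO(x,t)$ be the kernel of $S_t\PP\nabla\cdot$, extended by zero to $t\le0$. Put $B(u,v)=\cO*(u\otimes v)$, a convolution in space and time. A \emph{solution} is a function $u$ with
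\[
u=S_tu_0-B(u,u),
\]
such that $|S_tu_0|+|\cO|*|u|^2$ is bounded on $\R^n\times[s,t]$ for all positive times $s<t$ in its interval of existence. In particular the Duhamel integral converges absolutely down to $t=0$, and $u$ is smooth for $t>0$.

\begin{theorem}[Well-posedness]\label{T:wp}
Let $E$ be admissible and satisfy \eqref{Q}, and let $1\le r\le2$.
\begin{itemize}
\item[(i)] Every divergence free $u_0$ which is small enough in $\F{r}{E}$ has a global solution with
\[
\|u\|_{X_E}+\sup_{t>0}\|u(t)\|_{\F{r}{E}}\lesssim\|u_0\|_{\F{r}{E}} .
\]
It is the only solution in a fixed ball of $X_E$, and it is a Lipschitz function of $u_0$ in these norms.
\item[(ii)] If the dominated convergence theorem holds in $E$, then every divergence free $u_0\in\F{r}{E}$ has a local solution in $X_E(T)$, and the local and global solutions are continuous in time with values in $\F{r}{E}$.
\item[(iii)] $\F{r}{E}\hookrightarrow\F{2}{\cM}$. Moreover, for every $1<\alpha<1+\frac n2$ the space $\cM$ is itself admissible and satisfies \eqref{Q}.
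\end{itemize}
\end{theorem}

\begin{theorem}[Ill-posedness]\label{T:ill}
Let $\alpha>1$, let $E$ be admissible and let $1\le r\le\infty$. Suppose that $r>2$ or that \eqref{Q} fails. Then for each $\delta>0$ there are $T\in(0,\delta)$ and a bounded solution $u$ on $[0,T]$, with divergence free Schwartz datum, such that
\[
\|u_0\|_{\F{r}{E}}\le\delta,\qquad \delta^{-1}<\|u(T)\|_{\F{r}{E}}\le\infty .
\]
\end{theorem}

\begin{theorem}[Non-uniqueness]\label{T:nu}
Let $1<\alpha<1+\frac n2$. Let $\omega:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\omega(2t)/\omega(t)\to1$ as $t\to0$. Consider solutions satisfying
\begin{equation}\label{class}
u\in L^2(\R^n\times(0,T)),\qquad\|u(t)\|_{L^\infty}\le\omega(t)\,t^{\beta-1}.
\end{equation}
\begin{itemize}
\item[(i)] If $\int_0^1\omega(t)\frac{dt}t<\infty$, then two such solutions with the same datum coincide.
\item[(ii)] If $\int_0^1\omega(t)\frac{dt}t=\infty$, then for each $\delta>0$ there is such a solution with $T=\infty$, $u_0=0$ and $u\not\equiv0$, for which moreover
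\[
u\in C([0,\infty);\F{1}{\cN}),\qquad\|u\|_{X_{\cN}}+\sup_{t>0}\|u(t)\|_{\F{1}{\cN}}\le\delta .
\]
\end{itemize}
\end{theorem}

\begin{theorem}[Approximation of arbitrary flows]\label{T:flow}
Let $1<\alpha<1+\frac n2$, $r>2$ and $0<\delta<T$. Let $v$ be a bounded solution on $[0,T]$ with divergence free Schwartz datum. Then there are solutions $u$ with $|u-v|\le\delta$ on $\R^n\times[\delta,T]$ of each of the following kinds:
\begin{itemize}
\item[(i)] $u_0=0$ and $u\in L^2(\R^n\times(0,T))$;
\item[(ii)] $u$ is bounded, $u_0$ is a Schwartz function, and $\|u_0\|_{\F{2}{\cN}}+\|u_0\|_{\F{r}{q_\alpha}}\le\delta$.
\end{itemize}
\end{theorem}

\begin{remark}
(i) The case $E=L^{q_\alpha}$, $n=3$, $\alpha<\frac54$ of Theorems \ref{T:wp} and \ref{T:ill} contains the dichotomy of \cite{DY}. In three dimensions that dichotomy therefore holds for $1<\alpha<\frac52$, and for $\alpha\ge\frac52$ every $\F{r}{E}$ is ill-posed.

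(ii) Theorem \ref{T:flow}(ii) gives inflation of the norm of any Banach space continuously embedded in the distributions. By Lemma \ref{L:lin}, the linear evolution of its data is arbitrarily small in the norm \eqref{KTnorm}. For $\alpha=1$ both this and Theorem \ref{T:nu}(ii) are excluded by \cite{KT}.

(iii) In Theorem \ref{T:nu} one may take $\omega(t)=\log(e+1/t)^{-\sigma}$, $\sigma\ge0$; uniqueness holds if and only if $\sigma>1$. The solutions in part (ii) start from rest, so they are not Leray--Hopf solutions.

(iv) We claim that $\F{2}{\cM}$ is largest among the spaces $\F{r}{E}$, not among all Banach spaces. Some restriction is necessary: shear flows with any profile in $\dot B^{1-2\alpha,\infty}_\infty(\R)$ evolve linearly, and they need not belong to $\F{2}{\cM}$.
\end{remark}

The paper is \emph{organized} in three further sections. Section 2 proves Theorems \ref{T:wp} and \ref{T:nu}(i) and treats examples. Section 3 proves Theorem \ref{T:ill}. Section 4 constructs the cascade and proves Theorems \ref{T:nu}(ii) and \ref{T:flow}. The sign of one integral is computed in the Appendix.

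\smallskip\noindent\emph{Notations}: $A\lesssim B$ means $A\le CB$, where $C$ depends only on $n$, $\alpha$ and $E$ unless stated otherwise. The standard basis is $e_1,\dots,e_n$, $B_R=B(0,R)$, and $M$ is the Hardy--Littlewood maximal operator. By (E2), $M$ is bounded on every admissible $E$; in particular $(1+|x|)^{-n}\in E$. For $z=(x,t)$ we put $[z]=|x|+|t|^\beta$. This length satisfies the triangle inequality, and $\{[z]<R\}$ has measure $CR^{n+2\alpha}$.

\section{Analysis of well-posedness}

\subsection{Preliminaries}
We use the following standard kernel bounds (see \cite[Section 2.1]{DY}). The kernel of $S_1$ is $O((1+|x|)^{-n-2\alpha})$. If $\sigma$ is smooth away from $0$ and homogeneous of degree $s$, and $\tilde\varphi\in C_c^\infty(\R^n\setminus\{0\})$, then for every $k$ the kernel of $S_t\sigma(D)\tilde\varphi(2^{-j}D)$ is at most
\begin{equation}\label{ker1}
C_k\,2^{j(n+s)}e^{-ct2^{2\alpha j}}(1+2^j|x|)^{-k}.
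\end{equation}
Summing over $j$, and using that $\PP$ annihilates gradients, we get
\begin{equation}\label{ker2}
|\cO(z)|\lesssim[z]^{-n-1},\qquad\|\cO(\cdot,t)\|_{L^1}\lesssim t^{-\beta},\qquad\cO(z)\Id=0 .
\end{equation}
The $L^1$ bound gives the usual local theory in $L^\infty$: bounded data have bounded local solutions, and if a solution is bounded on $[0,T]$, then data close to its datum in $L^\infty$ have uniformly close solutions on $[0,T]$. Since $\beta<\frac12$, solutions are unique in the class $\sup_t t^\beta\|u(t)\|_{L^\infty}<\infty$.

The next lemma quotes \cite[Theorem 2.1 and Lemma 3.1]{MV}.

\begin{lemma}[Maz'ya--Verbitsky]\label{L:MV}
Let $0<\gamma<\frac n2$.
\begin{itemize}
\item[(a)] $\|I(f^2)\|_{\cM}\lesssim\|f\|_{\cM}^2$.
\item[(b)] If $I\big((I(f^2))^2\big)\le I(f^2)<\infty$ a.e., then $\|f\|_{\cM}\lesssim1$.
\item[(c)] $\cM$ satisfies {\rm(E2)}, even if the weighted inequality is assumed only for $A_1$ weights.
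\end{itemize}
\end{lemma}

The embedding into $\cM$ below is obtained by the argument of \cite{KV}.

\begin{lemma}\label{L:emb}
Let $\gamma<n$, and let $E$ be admissible with $\|I(f^2)\|_E\lesssim\|f\|_E^2$. Then $d>0$ and $E\hookrightarrow\cM\hookrightarrow\cN$.
\end{lemma}

\begin{proof}
Let $f\ne0$ have sufficiently small norm. Picard iteration gives $F\in E$ with $F=|f|+I(F^2)$. Since $F<\infty$ a.e., $\phi(R)=\int_{B_R}F^2$ is finite. From $F(x)\gtrsim|x|^{\gamma-n}\phi(|x|)$ we get $\phi'\gtrsim R^{-d-1}\phi^2$. Hence $\int_R^\infty s^{-d-1}ds\lesssim1/\phi(R)$, which forces $d>0$. Next, $I(F^2)\le F$, so Lemma \ref{L:MV}(b) gives $\|f\|_{\cM}\le\|F\|_{\cM}\lesssim1$. The last embedding follows by testing the definition of $\cM$ on indicator functions of balls.
\end{proof}

\begin{lemma}\label{L:lin}
Let $d>0$ and let $E\hookrightarrow\cN$ be admissible. Then $\|S_tu_0\|_{X_E}\lesssim\|u_0\|_{\F{2}{E}}$, and the operators $S_t$ are uniformly bounded on $\F{r}{E}$, $1\le r\le\infty$.
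\end{lemma}

\begin{proof}
Put $f_j=2^{-j\alpha}\Delta_ju_0$. The mean of $|f_j|$ over a ball of radius $R$ is at most $CR^{-\gamma}\|f_j\|_{\cN}$. By \eqref{ker1},
\begin{equation}\label{block}
|S_t\Delta_ju_0|\lesssim2^{j\alpha}e^{-ct2^{2\alpha j}}\min\{Mf_j,\ 2^{j\gamma}\|f_j\|_{\cN}\}.
\end{equation}
The second bound sums to $Ct^{\beta-1}\sup_j\|f_j\|_{\cN}$. The functions $2^{j\alpha}e^{-ct2^{2\alpha j}}$ with indices $i$ and $j$ have scalar product $O(2^{-\alpha|i-j|})$ in $L^2(0,\infty)$. So the first bound gives $\|S_tu_0(x)\|_{L^2_t}\lesssim\|\{Mf_j(x)\}\|_{\ell^2}$. As $M$ is bounded on $L^2(w)$ for $w\in A_2$, (E2) proves the first claim. For the second, Minkowski's inequality gives $\|\{S_tf_j\}\|_{\ell^r}\lesssim M(\|\{f_j\}\|_{\ell^r})$.
\end{proof}

\begin{lemma}\label{L:bil}
Let $d>0$. Let $\cR$ be a matrix valued measure on $\R^n\times[0,\infty)$, and let $\mu$ be the image of $|\cR|$ under $(x,t)\mapsto x$. Then
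\begin{equation}\label{pointwise}
\|\cO*\cR(x,\cdot)\|_{L^2_t}+\sum_j2^{-j\alpha}\sup_{t>0}|\Delta_j\cO*\cR(x,t)|\lesssim I\mu(x).
\end{equation}
If $E$ is admissible and satisfies \eqref{Q}, then for $0<T\le\infty$
\begin{equation}\label{bilinear}
\|B(u,v)\|_{X_E(T)}+\sup_{0<t<T}\|B(u,v)(t)\|_{\F{1}{E}}\lesssim\|u\|_{X_E(T)}\|v\|_{X_E(T)}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{ker2} and \eqref{ker1},
\[
\|\cO(x,\cdot)\|_{L^2_t}\lesssim|x|^{\gamma-n},\qquad
\sum_j2^{-j\alpha}\sup_t|\Delta_j\cO(x,t)|\lesssim\sum_j\frac{2^{j(n-\gamma)}}{(1+2^j|x|)^{n+1}}\lesssim|x|^{\gamma-n}.
\]
Minkowski's inequality gives \eqref{pointwise}.

Let $u,v$ have norm $1$ and put $\mu=\int_0^T|u||v|\,dt$. Then $\|\sqrt\mu\|_E\le1$, so $\|I\mu\|_E\lesssim1$ by \eqref{Q}, and $\int_{B(x,R)}\mu\lesssim R^d$ by Lemma \ref{L:emb}. Splitting the time integral at $t/2$,
\[
|B(u,v)(x,t)|\lesssim\int\frac{\mu(y)\,dy}{(t^\beta+|x-y|)^{n+1}}+\int_{t/2}^t(t-s)^{-\beta}s^{2\beta-2}ds\lesssim t^{\beta-1}.
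\]
In the same way the part of $B(u,v)(t)$ with frequencies below $2^j$ is $O(2^{j(2\alpha-1)})$, so $B(u,v)(t)$ is the sum of its dyadic blocks. Together with \eqref{pointwise} this proves \eqref{bilinear}.
\end{proof}

\subsection{The proof of Theorem \ref{T:wp}}
By Lemmas \ref{L:emb}--\ref{L:bil}, the map $u\mapsto S_tu_0-B(u,u)$ is a contraction of a small fixed ball of $X_E(T)$ whenever $\|S_tu_0\|_{X_E(T)}$ is small enough. Since $\F{1}{E}\hookrightarrow\F{r}{E}\hookrightarrow\F{2}{E}$, the same lemmas give all the estimates in (i). If $u_0$ is also bounded, then so is this solution, because $\|B(u,v)\|_{L^\infty}\lesssim\|u\|_{X_E}\|v\|_{L^\infty}$ keeps the Picard iterates bounded. Thus (i) excludes the conclusion of Theorem \ref{T:ill}.

For (ii), dominated convergence gives $\|\,\|S_tu_0\|_{L^2(0,T)}\|_E\to0$ as $T\to0$, and $\|f_j\|_E\to0$ as $j\to\infty$. By \eqref{block}, $\|S_tu_0\|_{X_E(T)}\to0$, which gives local existence. Finite sums of dyadic blocks of $u_0$ converge to $u_0$ in $\F{r}{E}$. For such a sum the linear evolution is continuous in time, by \eqref{block} and dominated convergence, so the same holds for $u_0$. Finally, each $\Delta_jB(u,u)(x,\cdot)$ is continuous and vanishes at $t=0$. By \eqref{pointwise} and dominated convergence, $B(u,u)$ is continuous with values in $\F{1}{E}$.

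Part (iii) follows from Lemmas \ref{L:MV} and \ref{L:emb}; property (E1) for $\cM$ is Fatou's lemma.\qed

\subsection{Applications and a uniqueness criterion}\label{S:app}
For $1<q<\infty$ and $1\le s\le\infty$, the spaces $L^q$ and $L^{q,s}$ are admissible by Rubio de Francia's extrapolation theorem \cite{CMP}. So is the Morrey space $M^p_q$, $1<p\le q<\infty$. Indeed, its norm $\sup_B|B|^{1/q-1/p}\|f\|_{L^p(B)}$ is equivalent to $\sup_B|B|^{1/q-1/p}\|f\|_{L^p((M\one_B)^\theta)}$ for $1-\frac pq<\theta<1$, and these weights are uniformly in $A_1$. In particular $\cN=M^2_{q_\alpha}$ is admissible.

Let $d>0$. Condition \eqref{Q} holds for $L^{q_\alpha}$ and $L^{q_\alpha,s}$ by the Hardy--Littlewood--Sobolev inequality, and for $M^p_{q_\alpha}$ with $p>2$ by Adams' inequality $I:M^{p/2}_{q_\alpha/2}\to M^p_{q_\alpha}$ \cite{Ad}. It fails for $p<2$ by Lemma \ref{L:emb}. Its failure for $p=2$ is classical, and also follows from Theorems \ref{T:wp}(i) and \ref{T:nu}(ii). Thus $\F{r}{E}$ with $E=M^p_{q_\alpha}$ is well-posed if and only if $r\le2<p$.

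The space $\F{2}{\cM}$ also contains the critical Besov spaces $\dot B^{1-2\alpha+n/q,\infty}_q$, $1\le q<q_\alpha$. For $u_0$ of norm one in such a space, $\|f_j\|_{L^\infty}\lesssim2^{j\gamma}$ and $\|f_j\|_{L^q}\lesssim2^{j(\gamma-n/q)}$. Splitting the sum at $j=k$ gives $|\{\sum_j|f_j|>C2^{k\gamma}\}|\lesssim2^{-kn}$, that is, $\sum_j|f_j|\in L^{q_\alpha,\infty}\hookrightarrow\cM$.

\begin{proof}[Proof of Theorem \ref{T:nu}{\rm(i)}]
Let $u,v$ be the two solutions. The function $F(t)=\|(u\otimes u-v\otimes v)(t)\|_{L^1}$ is integrable, and by \eqref{ker2}
\[
F(t)\le2\omega(t)t^{\beta-1}\|(u-v)(t)\|_{L^1}\lesssim\omega(t)t^{\beta-1}\int_0^t(t-s)^{-\beta}F(s)\,ds .
\]
Integrate over $0<t<\tau$ and treat the ranges $t<2s$ and $t>2s$ separately. This gives
\[
\int_0^\tau F\lesssim\Big(\omega(\tau)+\int_0^\tau\omega(t)\frac{dt}t\Big)\int_0^\tau F .
\]
The bracket tends to $0$ with $\tau$. So $u=v$ for small times, and then for all times by uniqueness of bounded solutions.
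\end{proof}

\section{Analysis of ill-posedness}
In this section $\alpha>1$ is arbitrary. We show that, in the limit of high frequency, a packet of waves acts as the datum $-\PP\nabla\cdot A$, where $A$ is the stress that the packet exerts while it decays.

\subsection{Construction of initial data}
Let $a_1,\dots,a_N\in C_c^\infty(\R^n)$ be real, let $\zeta_i\perp\theta_i$ be unit vectors, and put
\begin{equation}\label{A}
A=\sum_{i=1}^Na_i^2\,\zeta_i\otimes\zeta_i .
\end{equation}
Fix a real even $\chi\in C_c^\infty(B_1)$ with $\chi(0)=1$. For large $\lambda$ set $\lambda_i=8^i\lambda$, $a_i^\lambda=\chi(D/\sqrt\lambda)a_i$, and
\begin{equation}\label{data}
u_0^\lambda=2\,\PP\sum_{i=1}^N\lambda_i^\alpha\,a_i^\lambda(x)\cos(\lambda_i\theta_i\cdot x)\,\zeta_i .
\end{equation}
The $i$-th term has its spectrum within distance $\sqrt\lambda$ of $\pm\lambda_i\theta_i$. So $u_0^\lambda$ is a real divergence free Schwartz field. Each $\Delta_j$ sees at most one term, and each term is seen by at most three $\Delta_j$. Since $|a_i^\lambda|\lesssim Ma_i$ and $|\Delta_j\PP f|\lesssim Mf$, we have, with a constant independent of $N$,
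\begin{equation}\label{datanorm}
\|\{2^{-j\alpha}\Delta_ju_0^\lambda(x)\}_j\|_{\ell^r}\lesssim\|\{MMa_i(x)\}_i\|_{\ell^r},\qquad1\le r\le\infty .
\end{equation}

\subsection{Estimates for the approximation terms and the remainder}
The following convergence criterion will be used twice.

\begin{lemma}\label{L:limit}
Let $v$ be a bounded solution on $[0,T]$ with datum $v_0\in L^\infty$, and let $u^k$ be solutions on $(0,\tau]$, $\tau\le T$. Suppose that
\begin{itemize}
\item[(a)] $\limsup_k\sup_{s\le t\le\tau}t^\beta\|u^k(t)\|_{L^\infty}$ is bounded independently of $s\in(0,\tau)$;
\item[(b)] $\lim_{s\to0}\limsup_k\|S_{t-s}u^k(s)-S_tv_0\|_{L^\infty}=0$ for each $t\in(0,\tau]$.
\end{itemize}
Then $u^k$ extends to $(0,T]$ for large $k$, and $u^k\to v$ uniformly on $\R^n\times[s,T]$ for each $s>0$.
\end{lemma}

\begin{proof}
Put $D(t)=\limsup_k\|u^k(t)-v(t)\|_{L^\infty}$. By (a), $t^\beta D(t)$ is bounded. Subtract the Duhamel formulas for $u^k$ and $v$ started at time $s$, and note that $S_{t-s}v(s)\to S_tv_0$ uniformly as $s\to0$. Let $k\to\infty$, using (a) and Fatou's lemma, and then let $s\to0$, using (b). We obtain
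\[
D(t)\le C\int_0^t(t-\sigma)^{-\beta}\sigma^{-\beta}D(\sigma)\,d\sigma .
\]
Hence $\sup_{t\le t_1}t^\beta D(t)\le Ct_1^{1-2\beta}\sup_{t\le t_1}t^\beta D(t)$, and $D=0$ on $(0,t_1]$ if $t_1$ is small. Continuous dependence in $L^\infty$ finishes the proof.
\end{proof}

\begin{lemma}\label{L:waves}
Let $A$ be as in \eqref{A}, and let $v$ be a bounded solution on $[0,T]$ with datum $-\PP\nabla\cdot A$. For large $\lambda$ the datum \eqref{data} has a bounded solution $u^\lambda$ on $[0,T]$, and $u^\lambda\to v$ uniformly on $\R^n\times[s,T]$ for each $s>0$.
\end{lemma}

\begin{proof}
Here constants may depend on $N$ and the $a_i$, but not on $\lambda$. Put $W=S_tu_0^\lambda$ and $p(t)=\lambda^\alpha e^{-t\lambda^{2\alpha}}$. On the spectrum of the $i$-th term of \eqref{data},
\[
\PP(\xi)\zeta_i=\zeta_i+O(\lambda^{-1/2}),\qquad e^{-t|\xi|^{2\alpha}}=e^{-t\lambda_i^{2\alpha}}+O(\lambda^{-1/2})e^{-t\lambda^{2\alpha}}.
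\]
Also $\widehat{a_i^\lambda}\to\widehat{a_i}$ in $L^1$. Therefore, uniformly in $(x,t)$ as $\lambda\to\infty$,
\begin{equation}\label{W}
W=2\sum_i\lambda_i^\alpha e^{-t\lambda_i^{2\alpha}}a_i\cos(\lambda_i\theta_i\cdot x)\zeta_i+o(1)p(t),\qquad|W|\le Cp(t).
\end{equation}

We write $u^\lambda=W+y$ and solve $y=-B(W+y,W+y)$ in the norm $\|y\|=\sup_{t\le\tau}t^\beta\|y(t)\|_{L^\infty}$, where $\tau\le\min(1,T)$. Since $\int p^2=\frac12$ and $p\le t^{-1/2}$, \eqref{ker2} gives
\[
\|B(W,W)\|\le C,\quad\|B(W,y)\|+\|B(y,W)\|\le C\tau^{\frac12-\beta}\|y\|,\quad\|B(y,y')\|\le C\tau^{1-2\beta}\|y\|\|y'\| .
\]
So there is a fixed point with $\|y\|\le C$, for some $\tau$ independent of $\lambda$. By uniqueness $u^\lambda$ is the bounded solution with datum $u_0^\lambda$. Condition (a) of Lemma \ref{L:limit} holds because $p\to0$ uniformly on $[s,\tau]$.

To check (b), fix $t$, let $s<t/2$, and write
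\[
S_{t-s}u^\lambda(s)=W(t)-\int_0^sS_{t-\sigma}\PP\nabla\cdot(u^\lambda\otimes u^\lambda)\,d\sigma .
\]
Here $W(t)\to0$ uniformly, and the terms containing $y$ are $O(t^{-\beta}s^{1/2-\beta})$. The measures $p^2d\sigma$ concentrate at $0$, and $\sigma\mapsto\cO(\cdot,t-\sigma)$ is continuous in $L^1$. So the remaining integral equals $S_t\PP\nabla\cdot\int_0^\infty W\otimes W\,d\sigma+o(1)$. By \eqref{W}, $\int_0^\infty W\otimes W\,d\sigma$ equals $A+o(1)$ plus finitely many terms $\phi(x)\cos(\lambda k\cdot x)$, with $\phi\in C_c^\infty$ and $k\ne0$ independent of $\lambda$. The images of these terms under $S_t\PP\nabla\cdot$ tend to $0$ uniformly. This proves (b).
\end{proof}

\subsection{Proof of Theorem \ref{T:ill}}
Suppose that the conclusion fails for some $\delta$. We prove that $r\le2$ and that \eqref{Q} holds.

Given $a\in C_c^\infty$ and a unit vector $\zeta$, take $a_i=N^{-1/2}a$ and $\zeta_i=\zeta$, so that $A=a^2\zeta\otimes\zeta$. By \eqref{datanorm}, $\|u_0^\lambda\|_{\F{r}{E}}\le C_0N^{\frac1r-\frac12}\|a\|_E$. Assume that this is at most $\delta$. Then $\|u^\lambda(t)\|_{\F{r}{E}}\le1/\delta$ for all small $t$ and large $\lambda$. Let $\lambda\to\infty$ and then $t\to0$. The dyadic blocks converge pointwise by Lemma \ref{L:waves}, so (E1) gives
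\begin{equation}\label{quad}
\|\PP\nabla\cdot(a^2\zeta\otimes\zeta)\|_{\F{r}{E}}\le1/\delta .
\end{equation}
If $r>2$, then by taking $N$ large we get \eqref{quad} for every $a$. This is impossible, since the left side is quadratic in $a$ and not identically zero. Hence $r\le2$. Taking $N=1$, we get $\|\PP\nabla\cdot(a^2\zeta\otimes\zeta)\|_{\F{2}{E}}\le C\|a\|_E^2$ for all $a$ and $\zeta$. The matrices $\zeta\otimes\zeta$ span the symmetric matrices, and
\[
\sum_ie_i\cdot\PP\nabla\cdot\big(a^2(e_i\otimes e_k+e_k\otimes e_i)\big)=(n-1)\,\partial_k(a^2).
\]
Therefore $\|\nabla(a^2)\|_{\F{2}{E}}\le C\|a\|_E^2$.

Let $\widehat\Psi=-i\xi|\xi|^{-\alpha-1}\tilde\varphi$, where $\tilde\varphi\in C_c^\infty(\R^n\setminus\{0\})$ equals $1$ on the support of $\varphi$, and let $\Psi_j=2^{jn}\Psi(2^j\cdot)$. Then
\[
g_K:=\sum_{|j|\le K}(-\Delta)^{-\gamma/2}\Delta_j(a^2)=\sum_{|j|\le K}\Psi_j*\big(2^{-j\alpha}\Delta_j\nabla(a^2)\big).
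\]
By the weighted Littlewood--Paley theorem \cite{Ku}, the map $\{f_j\}\mapsto\sum\Psi_j*f_j$ is bounded from $L^2(w;\ell^2)$ to $L^2(w)$, with norm controlled by $[w]_{A_2}$. So (E2) gives $\|g_K\|_E\le C\|a\|_E^2$, uniformly in $K$. For fixed $x$, the $j$-th term of $g_K$ is asymptotic to $c2^{j(n-\gamma)}\int a^2$ as $j\to-\infty$, with $c>0$, and it decays rapidly as $j\to+\infty$. By (E1) we must have $\gamma<n$, and then $\|I(a^2)\|_E\le C\|a\|_E^2$.

Any $f\in E$ is an a.e.\ limit of mollified truncations $a_k\in C_c^\infty$ with $|a_k|\lesssim Mf$. Fatou's lemma and (E1) extend the inequality to $f$. Finally Lemma \ref{L:emb} gives $d>0$, so \eqref{Q} holds.\qed

\section{Analysis of non-uniqueness}
From now on $1<\alpha<1+\frac n2$, so that $0<d<n$. In space-time, $[z]^{-n-1}$ is then integrable near $0$, and $[z]^{-2n-2}$ is integrable at infinity.

\subsection{Construction of the cells}
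For a matrix $\mathsf M$ put
\[
\fm(\mathsf M)=\mathsf M_{11}-\frac1{n-1}\sum_{i\ge2}\mathsf M_{ii}.
\]
Let $G$ be the group generated by the sign changes of the coordinates and the permutations of $x_2,\dots,x_n$. A $G$-invariant matrix equals $\fm(\mathsf M)e_1\otimes e_1$ plus a multiple of $\Id$. Define
\begin{equation}\label{Qmatrix}
\begin{gathered}
\Omega=\{x_1^2+4(x_2^2+\dots+x_n^2)<1\},\qquad V=|\Omega|^{-1}S_t\PP\nabla\cdot(\one_\Omega\,e_1\otimes e_1),\\
\mathsf Q=\int_0^\infty\!\!\int_{\R^n} V\otimes V\,dx\,dt .
\end{gathered}
\end{equation}
Lemma A.1 in the Appendix shows that $c_0:=\frac12\fm(\mathsf Q)>0$. We fix $L=\max\{2,(1+\tr\mathsf Q)/c_0\}$, and we let
\[
\Phi(z)=t^{\beta-1}\quad\text{if }[z]<2,\qquad\Phi(z)=[z]^{-n-1}\quad\text{if }[z]\ge2 .
\]

\begin{definition}
A \emph{cell} is a $G$-equivariant pair $(a,U)$, where $a\ge0$, $\sqrt a\in C_c^\infty(B_2)$, and $U\in L^2(\R^n\times(0,\infty))$ is a global solution with datum $-\PP\nabla\cdot(a\,e_1\otimes e_1)$. To a cell we attach
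\[
\cR=a\,e_1\otimes e_1\,dx\,\delta_{t=0}+U\otimes U\,dx\,dt,\qquad\nu=\tr\cR,\qquad m=\fm\Big(\int d\cR\Big),
\]
and also $\mu=a+\int_0^\infty|U|^2dt$ and $g=I\mu$. The cell is \emph{good} if
\[
0<m\le1,\qquad\int d\nu\le Lm,\qquad|U|\le m^{3/4}\Phi .
\]
\end{definition}

Note that $U=-\cO*\cR$, and that $|\cR|\le\nu$ because $\cR$ is positive semidefinite.

\begin{lemma}\label{L:far}
A good cell satisfies
\[
|U(z)|\lesssim m[z]^{-n-1}\ \text{ for }[z]\ge4,\qquad g(x)\lesssim m|x|^{\gamma-n}\ \text{ for }|x|\ge4,\qquad\int_{B_4}g\lesssim m .
\]
\end{lemma}

\begin{proof}
We have $|U(z)|\lesssim\int[z-z']^{-n-1}d\nu(z')$. The region $[z-z']\ge[z]/2$ contributes $O(m[z]^{-n-1})$. In the other region $[z']>[z]/2\ge2$, so $\nu$ has density $O(m^{3/2}[z]^{-2n-2})$ and the contribution is $O(m^{3/2}[z]^{-n-1-d})$. The second bound follows in the same way from $\int\mu\le Lm$ and from $\mu\lesssim m^{3/2}|x|^{-n-d}$ for $|x|\ge2$. The third uses only $\int\mu\le Lm$.
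\end{proof}

For $F\ge0$ let $\cG F(z)=\int_{0<t'<t}[z-z']^{-n-1}F(z')\,dz'$, so that $|B(u,v)|\lesssim\cG(|u||v|)$. For $h(z)=(\ell+[z-z_0])^{-n-1}$ with $\ell>0$, the triangle inequality gives
\begin{equation}\label{3G}
[z-z']^{-n-1}h(z')\lesssim h(z)\big([z-z']^{-n-1}+h(z')\big).
\end{equation}
Such three-point inequalities were used for the Navier--Stokes equations in \cite{Zh}.

\begin{lemma}\label{L:first}
For each small $\eps>0$ there is a good cell with $\eps\le m\le2\eps$, $a\lesssim\eps$, $|U|\lesssim\eps(1+[z])^{-n-1}$ and $g\lesssim\eps(1+|x|)^{\gamma-n}$.
\end{lemma}

\begin{proof}
Take $a=\frac32\eps\chi^2$, where $\chi\in C_c^\infty(B_1)$ is radial and nonnegative, with $\int\chi^2=1$. Let $h=(1+[z])^{-n-1}$. The linear evolution of the datum is $O(\eps h)$, and $\cG(h^2)\lesssim h$ by \eqref{3G}. A contraction argument gives an equivariant solution with $|U|\lesssim\eps h$. Both $m$ and $\int d\nu$ equal $\frac32\eps+O(\eps^2)$, and $\mu\lesssim\eps(1+|x|)^{-n-d}$. The claims follow.
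\end{proof}

\subsection{Estimates for the second approximation terms}
The \emph{copy} of size $b$ of a cell, placed at $z_j=(x_j,0)$, is
\[
a_j(x)=b^{-2\gamma}a\Big(\frac{x-x_j}b\Big),\qquad U_j(x,t)=b^{1-2\alpha}U\Big(\frac{x-x_j}b,\frac t{b^{2\alpha}}\Big).
\]
We write $\cR_j,\nu_j,\mu_j,g_j$ for the associated objects. Then $\int d\cR_j=b^d\int d\cR$ and $g_j=b^{-\gamma}g((\cdot-x_j)/b)$. The next lemma computes the stress produced by the interaction of different copies.

\begin{lemma}\label{L:inter}
Let $\{x_1,\dots,x_J\}=\Omega\cap\ell\mathbb Z^n$, with $\ell$ small, and let $\frac12\le Jb^d\le2$. Let $U_j$ be the copies of a good cell, and put $\eps=Jb^dm$. Then
\[
\Big|\sum_{i\ne j}\int U_i\otimes U_j\,dz-\eps^2\mathsf Q\Big|\le\vartheta(\ell)\,\eps^2+C_\ell\,\eps^{5/2},
\]
where $\vartheta(\ell)$ and $C_\ell$ do not depend on the cell or on $b$, and $\vartheta(\ell)\to0$ as $\ell\to0$.
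\end{lemma}

\begin{proof}
For $z\ne0$ define a bilinear map on matrices by
\[
\Gamma(z)(\mathsf M,\mathsf M')=\int_{\R^{n+1}}\cO(z')\mathsf M\otimes\cO(z'+z)\mathsf M'\,dz' .
\]
By \eqref{ker2} the integral converges absolutely, and the integral of the modulus is $O([z]^{-d})$. The map $\Gamma$ is homogeneous of degree $-d$ for parabolic dilations. It is continuous away from $0$, since $\cO$ is continuous a.e.\ and the integrands are uniformly integrable for $z$ in a compact set not containing $0$. It vanishes if $\mathsf M$ or $\mathsf M'$ is $\Id$. By Fubini's theorem, which is justified by the bounds below,
\[
\int U_i\otimes U_j\,dz=\iint\Gamma(z-z')\big(d\cR_i(z),d\cR_j(z')\big).
\]

Split $\cR_j$ into its core, on $\{[z-z_j]<2b\}$, and its tail. Before rescaling, the tail has density at most $m^{3/2}[z]^{-2n-2}$. So the tail of $\nu_j$ has mass $O(b^dm^{3/2})$, and its convolution with $[z]^{-d}$ is $O(m^{3/2})$ everywhere. The terms containing a tail therefore add up to at most $C_\ell\eps^{5/2}$.

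Since $J\sim\ell^{-n}$ and $d<n$, we have $b/\ell\sim\ell^{n/d-1}\to0$. For $z$ and $z'$ in the $i$-th and $j$-th cores, continuity and homogeneity give
\[
|\Gamma(z-z')-\Gamma(z_i-z_j)|\le o(1)\,|x_i-x_j|^{-d}\qquad(\ell\to0).
\]
As $J^{-2}\sum_{i\ne j}|x_i-x_j|^{-d}\lesssim1$ and $\int d\nu_j\le Lb^dm$, replacing $\Gamma(z-z')$ by $\Gamma(z_i-z_j)$ costs $o(1)\eps^2$. The integral of $\cR_j$ over its core is $b^d(m\,e_1\otimes e_1+O(m^{3/2}))$ plus a multiple of $\Id$. Up to errors of the stated form we are left with
\[
\eps^2J^{-2}\sum_{i\ne j}\Gamma(z_i-z_j)(e_1\otimes e_1,e_1\otimes e_1).
\]
The factor of $\eps^2$ is a Riemann sum of a function which is continuous off the diagonal and is $O(|x-x'|^{-d})$, with $d<n$. It converges to the mean of that function over $\Omega\times\Omega$, which is $\mathsf Q$ by Fubini's theorem.
\end{proof}

\subsection{Estimates of the remainder $y$}
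Let $x_1,\dots,x_J$ be any points at mutual distance at least $\ell\ge10b$, and let $\ell^{2\alpha}\le\tau\le\infty$. Let $\Phi_j$ be $\Phi$ rescaled like $U_j$. Thus $\Phi_j=t^{\beta-1}$ if $[z-z_j]<2b$, and $\Phi_j=b^d[z-z_j]^{-n-1}$ otherwise. Put
\[
\Sigma=\sum_j\Phi_j,\qquad h_j=(\ell+[z-z_j])^{-n-1},\qquad H=b^d\sum_jh_j,
\]
\[
\kappa=\sup_{z\in\R^{n+1}}\int_{0<t'<\tau}[z-z']^{-n-1}H(z')\,dz' .
\]

\begin{lemma}\label{L:rem}
There is $c_1=c_1(n,\alpha)>0$ with the following property. Let $U_j$ be solutions with $|U_j|\le\eta\Phi_j$, where $\eta(1+\kappa)\le c_1$, and let $W=\sum U_j$. Then there is a solution $u=W+y$ up to time $\tau$, whose datum is the sum of the data of the $U_j$, such that
\begin{equation}\label{rem}
\begin{gathered}
|y|\lesssim\eta^2(1+\kappa)H,\qquad|u\otimes u-W\otimes W|\lesssim\eta^3(1+\kappa)H\Sigma,\\
\Big|u\otimes u-\sum_jU_j\otimes U_j\Big|\lesssim\eta^2H\Sigma .
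\end{gathered}
\end{equation}
It inherits every orthogonal symmetry of the family $\{U_j\}$.
\end{lemma}

\begin{proof}
The sets $D_j=\{t>0,\ [z-z_j]<\ell/2\}$ are disjoint. We have $b^dh_j\lesssim\Phi_j\le t^{\beta-1}$ everywhere, and $\Phi_j\lesssim b^dh_j$ outside $D_j$. Hence
\[
H\lesssim\Sigma\lesssim t^{\beta-1}+H,\qquad\sum_{i\ne j}\Phi_i\Phi_j\lesssim H\Sigma .
\]
In particular $\cG\Sigma\lesssim\int_0^t(t-s)^{-\beta}s^{\beta-1}ds+\kappa\lesssim1+\kappa$ for $t\le\tau$. Next, each $h_i$ is comparable to a constant on each $D_j$, and
\[
\int_{D_j}\Phi_j\lesssim b^{n+1}+b^d\ell^{2\alpha-1}\lesssim b^d\ell^{2\alpha-1}\lesssim\int_{D_j}H .
\]
It follows that
\begin{equation}\label{swap}
\int_{0<t<s}h_i\Sigma\,dz\lesssim\int_{0<t<s}h_iH\,dz\qquad\text{for }s\ge\ell^{2\alpha}.
\end{equation}
For $s=\tau$ the integral on the right is at most $\kappa$. So \eqref{3G} gives $\cG(h_i\Sigma)\lesssim(1+\kappa)h_i$, and summation over $i$ gives
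\[
\cG(H\Sigma)\lesssim(1+\kappa)H\qquad\text{for }t\le\tau .
\]
Consequently, if $c_1$ is small, the map
\[
y\mapsto-\sum_{i\ne j}B(U_i,U_j)-B(W,y)-B(y,W)-B(y,y)
\]
is a contraction of the ball of radius $C\eta^2(1+\kappa)$ for the norm $\sup|y|/H$. Its fixed point satisfies \eqref{rem}. The last assertion follows from uniqueness of the fixed point.
\end{proof}

The two lemmas give one step of the cascade.

\begin{proposition}\label{P:step}
There are $\ell,\eps_*,C_1>0$, depending only on $n$ and $\alpha$, with the following properties. Let $\{x_1,\dots,x_J\}=\Omega\cap\ell\mathbb Z^n$ and $b_\pm=(2^{\pm1}/J)^{1/d}$. Then $10b_+\le\ell\le1$ and $b_+^\gamma\le\frac14$. Let $(a,U)$ be a good cell, let $\frac m2\le\eps\le\min(2m,\eps_*)$, and define $b\in[b_-,b_+]$ by $Jb^dm=\eps$. Then there is a cell $(\tilde a,\tilde U)$ with $\tilde a=\sum a_j$ and
\begin{align}
&\eps(1+c_0\eps)\le\tilde m\le2\eps,\qquad\int d\tilde\nu\le L\tilde m,\label{s1}\\
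&|\tilde U|\le\sum_j|U_j|\one_{\{[z-z_j]<4b\}}+C_1\eps(1+[z])^{-n-1},\label{s2}\\
&\tilde g\le\sum_jg_j\one_{B(x_j,4b)}+C_1\eps(1+|x|)^{\gamma-n},\label{s3}\\
&\tilde\nu(\{t\le s\})\le Jb^d\,\nu(\{t\le sb^{-2\alpha}\})+C_1\eps s^\beta\qquad(s>0).\label{s4}
\end{align}
\end{proposition}

\begin{proof}
For fixed small $\ell$ we have $H\le C_\ell(1+[z])^{-n-1}$ and $\Sigma\le C_\ell\Phi$. So $\kappa\le C_\ell$ for $\tau=\infty$, and
\begin{equation}\label{HS}
\int_0^\infty H\Sigma\,dt\le C_\ell(1+|x|)^{-n-d},\qquad\int_{0<t<s}H\Sigma\,dz\le C_\ell s^\beta .
\end{equation}
If $\eps_*$ is small in terms of $\ell$, Lemma \ref{L:rem} applies with $\eta=m^{3/4}$ and gives $\tilde U$. The $a_j$ have disjoint supports in $B_2$, and the set $\{x_j\}$ is $G$-invariant, so $(\tilde a,\tilde U)$ is a cell. By Lemma \ref{L:inter}, \eqref{rem} and \eqref{HS},
\[
\int d\tilde\cR=Jb^d\int d\cR+\eps^2(\mathsf Q+\mathsf E),\qquad|\mathsf E|\le\vartheta(\ell)+C_\ell\eps^{1/4}.
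\]
Choose first $\ell$ and then $\eps_*$ so small that $|\fm(\mathsf E)|\le c_0$, $|\tr\mathsf E|\le1$ and $3c_0\eps_*\le1$. Then $\eps+c_0\eps^2\le\tilde m\le2\eps$, and
\[
\int d\tilde\nu\le L\eps+(1+\tr\mathsf Q)\eps^2\le L(\eps+c_0\eps^2)\le L\tilde m .
\]
This is \eqref{s1}. Estimate \eqref{s2} follows from Lemma \ref{L:far} and the bound on $y$. The last bound in \eqref{rem} and \eqref{HS} give \eqref{s4}. They also give $\tilde\mu\le\sum\mu_j+C_\ell\eps(1+|x|)^{-n-d}$, and \eqref{s3} follows from this and Lemma \ref{L:far}.
\end{proof}

\subsection{Proof of Theorem \ref{T:nu}(ii)}\label{S:cascade}
We may assume that $\omega(0+)=0$; otherwise replace $\omega$ by $\omega(0+)/\log(e+1/t)$. Put
\[
\eps_k=\varsigma\,\omega\big(b_-^{2\alpha(k+k_0)}\big),\qquad k\ge0 .
\]
Here $k_0\ge1$ is so large that $\eps_{k+1}\le\eps_k\le2\eps_{k+1}$ for all $k$, and $\varsigma>0$ is a small parameter on which no constant below depends. We have $\eps_k\to0$ and $\sum\eps_k=\infty$. Hence
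\[
\pi_{k,N}:=\prod_{k\le i<N}(1+c_0\eps_i)^{-1}\longrightarrow0\qquad\text{as }N\to\infty,\text{ for each }k .
\]

\noindent\textbf{Step 1: finite cascades.} Fix $N$. We define cells by descending induction on $k=N,\dots,0$; in this subsection a subscript $k$ refers to the $k$-th cell. Cell $N$ is given by Lemma \ref{L:first} with $\eps=\eps_N$. Cell $k$ is obtained from cell $k+1$ by Proposition \ref{P:step} with $\eps=\eps_k$, and $b_k$ denotes the size of the copies. By \eqref{s1}, $\eps_k\le m_k\le2\eps_k$, so the requirement $m_{k+1}/2\le\eps_k\le2m_{k+1}$ is met at each stage, and
\begin{equation}\label{gain}
Jb_k^d\,m_{k+1}=\eps_k\le\frac{m_k}{1+c_0\eps_k}.
\end{equation}
We must check that cell $k$ is good. Let $\psi(s)=s^{2\alpha-1}(1+s)^{-n-1}\le\min(s^{2\alpha-1},s^{-d})$. The sets in \eqref{s2} are disjoint, so iteration gives
\begin{equation}\label{typeI}
t^{1-\beta}\|U_k(t)\|_{L^\infty}\lesssim\sum_{i=k}^N\eps_i\,\psi\Big(\frac{t^\beta}{b_k\cdots b_{i-1}}\Big)\lesssim\eps_k .
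\end{equation}
For $[z]\ge2$, \eqref{s2} gives $|U_k|\le C_1\eps_k[z]^{-n-1}$. So $|U_k|\lesssim\eps_k\Phi$, and cell $k$ is good if $\varsigma$ is small. We write $(a^N,U^N)$ for cell $0$, and similarly $\nu^N$, $g^N$. By \eqref{s2}, each $U^N$ is bounded.

\medskip\noindent\textbf{Step 2: bounds at each scale.} Let $\rho_k=b_0\cdots b_{k-1}$. Given $R\ge b_+^N$, let $k<N$ be the least index with $\rho_{k+1}\le R$. Then $b_-^{k+1}\le R$, so
\[
\eps_k\le\epsilon(R):=\min\{\eps_0,\ \varsigma\,\omega(R^{2\alpha})\}.
\]
For $i<k$ we have $\eps_i\le2^{k-i}\eps_k$ and $(R/\rho_i)^{2\alpha-1}\le(R/\rho_i)^\gamma\le4^{-(k-i)}$. With $R=t^\beta$, the first inequality in \eqref{typeI}, applied to cell $0$, therefore gives
\begin{equation}\label{rate}
t^{1-\beta}\|U^N(t)\|_{L^\infty}\lesssim\epsilon(t^\beta)\qquad\text{for }t^\beta\ge b_+^N .
\end{equation}

Next, square \eqref{s3} and use $\int_{B_4}g_{i+1}\lesssim m_{i+1}$ for the mixed term. This gives
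\[
\|g_i\|_{L^2}^2\le Jb_i^d\|g_{i+1}\|_{L^2}^2+C\eps_i^2 .
\]
By \eqref{gain} and descending induction, $\|g_i\|_{L^2}^2\le L'm_i$ for a constant $L'\ge C/c_0$. Put $\mathfrak c_i(R)=\sup_xR^{-d/2}\|g_i\|_{L^2(B(x,R))}$. Then $\mathfrak c_i(R)\lesssim\sqrt{\eps_i}$ for $R\ge b_i$. A ball of radius $R<b_i$ meets at most one of the balls in \eqref{s3}, so for such $R$
\[
\mathfrak c_i(R)\le\mathfrak c_{i+1}(R/b_i)+C\eps_iR^\gamma .
\]
Iterating $k$ times, with $R$ and $k$ as at the start of this step, we obtain
\begin{equation}\label{morrey}
\sup_xR^{-d/2}\|g^N\|_{L^2(B(x,R))}\lesssim\sqrt{\eps_k}+\sum_{i<k}\eps_i(R/\rho_i)^\gamma\lesssim\sqrt{\epsilon(R)}\qquad\text{for }R\ge b_+^N .
\end{equation}

\medskip\noindent\textbf{Step 3: the data disappear.} Divide \eqref{s4} by $m_i$, use \eqref{gain}, and iterate $k$ times. Since $\int d\nu_k\le Lm_k$, we find
\begin{equation}\label{early}
\nu^N(\{t\le s\})\lesssim\pi_{0,k}+b_-^{-k}s^\beta\qquad\text{for all }k\le N\text{ and }s>0 .
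\end{equation}
Likewise $\int a_k=Jb_k^d\int a_{k+1}$ and \eqref{gain} give $\int a_k\lesssim\eps_k\pi_{k,N}$. Treating the radii $R<b_k$ and $R\ge b_k$ separately, we have $\|\sqrt{a_k}\|_{\cN}^2\le\max\{\|\sqrt{a_{k+1}}\|_{\cN}^2,\ b_-^{-d}\int a_k\}$. Therefore
\begin{equation}\label{vanish}
\|\sqrt{a^N}\|_{\cN}^2\lesssim\max_{k\le N}\eps_k\pi_{k,N}\longrightarrow0\qquad\text{as }N\to\infty .
\end{equation}

\medskip\noindent\textbf{Step 4: the limit.} The solutions $U^N$ satisfy $|U^N|\le(2\eps_0)^{3/4}\Phi$. By parabolic smoothing they are equicontinuous on $\{t\ge s\}$ for each $s>0$. So a subsequence converges to some $u$, locally uniformly for $t>0$ and in $L^2(\{t>s\})$ for each $s>0$. By \eqref{early}, $\lim_{s\to0}\limsup_N\nu^N(\{t\le s\})=0$. Hence the convergence holds in $L^2(\R^n\times(0,\infty))$, and $\int a^N\to0$. We can now pass to the limit in the Duhamel formula and in the total stress:
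\[
u=-B(u,u),\qquad\fm\Big(\int u\otimes u\,dz\Big)\ge\eps_0>0 .
\]
Thus $u$ is a nonzero solution with zero datum, and $(0,u)$ is a good cell. By \eqref{rate} it satisfies \eqref{class} if $\varsigma$ is small.

By Fatou's lemma the function $g=I(\int_0^\infty|u|^2dt)$ belongs to $L^2$ and satisfies \eqref{morrey} for all $R>0$. So \eqref{pointwise} and \eqref{rate} give
\[
\|u\|_{X_{\cN}}+\sup_t\|u(t)\|_{\F{1}{\cN}}\lesssim\sqrt{\eps_0},
\]
which is at most $\delta$ for small $\varsigma$. Finally, each $\Delta_ju(x,\cdot)$ is continuous on $[0,\infty)$ and vanishes at $0$. By \eqref{pointwise}, the functions $\sum_j2^{-j\alpha}|\Delta_j(u(t)-u(t_0))|$ are dominated by $Cg$ and tend to $0$ a.e.\ as $t\to t_0$. So they tend to $0$ in $L^2$. Since $\epsilon(R)\to0$ as $R\to0$, they also tend to $0$ in $\cN$. This proves the continuity in time.\qed

\subsection{Proof of Theorem \ref{T:flow}}
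In this proof constants may depend on $v$, and $\ell$, $b$, $J$ are new parameters.

\medskip\noindent\textbf{Step 1: reduction.} By continuous dependence we may change $v_0$ slightly in $L^\infty$. After removing very low frequencies, $v_0=-\nabla\cdot A$ with the symmetric Schwartz field $A=-\Delta^{-1}(\nabla v_0+\nabla v_0^{\mathsf T})$. Cut $A$ off far away, and add a large cutoff function times $\Id$, which does not change $\PP\nabla\cdot A$. So we may assume that $v_0=-\PP\nabla\cdot A$ with $A\in C_c^\infty$ positive semidefinite.

\medskip\noindent\textbf{Step 2: an array of cells.} Fix a cascade as in Subsection \ref{S:cascade} with $\eta:=(2\eps_0)^{3/4}\le c_1/2$. For (i) we use the cell $(0,u)$ obtained there. For (ii) we use the cell $(a^N,U^N)$, where by \eqref{vanish} we choose $N=N(\ell)$ such that
\begin{equation}\label{choiceN}
\ell^{-n}\|\sqrt{a^N}\|_{\cN}\to0\qquad\text{as }\ell\to0 .
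\end{equation}
In both cases $\eps_0\le m\le2\eps_0$. Let $b^d=K\ell^n$ with $K$ large and fixed, so that $b/\ell\to0$. Tile $\R^n$ by cubes $P$ of side $\sqrt\ell$, and write $\int_PA=\sum_{i=1}^n\sigma_i\,\theta_i\otimes\theta_i$ with $\sigma_i\ge0$ and $|\theta_i|=1$. Attach the direction $\theta_i$ to $\lfloor\sigma_i/(mb^d)\rfloor$ points of $P\cap\ell\mathbb Z^n$, using each point at most once. There are enough points if $K\eps_0\ge2\|\tr A\|_{L^\infty}$ and $\ell$ is small. We obtain points $x_1,\dots,x_J$ in a fixed ball and directions $\zeta_j$, with $Jb^d\le C$. The rounding error in each cube is $O(\ell^n)=o(|P|)$, so
\begin{equation}\label{weak}
mb^d\sum_j\zeta_j\otimes\zeta_j\,\delta_{x_j}\rightharpoonup A\qquad\text{as measures, when }\ell\to0 .
\end{equation}
Let $(a_j,U_j)$ be the copy of size $b$ at $x_j$, rotated so that $e_1$ becomes $\zeta_j$. Then $|U_j|\le\eta\Phi_j$. Comparing the lattice sum with an integral gives $H\le Ct^{-\beta}$, and also $\int H\,dx\le Ct^{-\beta}$. Hence $\kappa\le C\tau^{1-2\beta}\le1$ for some $\tau\le T$ independent of $\ell$. Lemma \ref{L:rem} gives solutions $u^\ell=\sum U_j+y$ on $(0,\tau]$.

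\medskip\noindent\textbf{Step 3: convergence.} For $t^\beta\ge\ell$ we have $|u^\ell|\le CH\le Ct^{-\beta}$, which is condition (a) of Lemma \ref{L:limit}. For (b), fix $t$ and let $s<t/2$. By \eqref{rem} and \eqref{swap}, for small $\ell$,
\[
\int_{0<t'<s}\Big|u^\ell\otimes u^\ell-\sum_jU_j\otimes U_j\Big|\,dz'\le C\int_{0<t'<s}H^2\,dz'\le Cs^{1-2\beta}.
\]
The kernel $\cO$ is bounded and uniformly continuous at times $\ge t/2$. Therefore
\[
S_{t-s}u^\ell(s)=-\cO*\Big(\sum_j\cR_j\one_{\{t'\le s\}}\Big)(\cdot,t)+O_t(s^{1-2\beta}).
\]
Each $\cR_j$ has total mass $O(b^d)$, and mass $O(b^d(b/\ell)^d)=o(b^d)$ outside $\{[z-z_j]<\ell\}$. Its integral is $mb^d\zeta_j\otimes\zeta_j$ plus a multiple of $\Id$, which $\cO$ annihilates. By \eqref{weak} the first term on the right converges uniformly to $-S_t\PP\nabla\cdot A=S_tv_0$. So (b) holds, and $u^\ell\to v$ uniformly on $\R^n\times[\delta,T]$.

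In case (i), $u^\ell$ has zero datum and is square integrable up to time $\tau$. It is also square integrable on $[\tau,T]$, where it is a bounded solution with datum $u^\ell(\tau)\in L^2$. This proves (i).

\medskip\noindent\textbf{Step 4: small smooth data.} In case (ii), $u^\ell$ is a bounded solution on $[0,T]$ with datum $-\PP\nabla\cdot\sum a_j\zeta_j\otimes\zeta_j$. Apply Lemma \ref{L:waves} to it, with each amplitude $\sqrt{a_j/N'}$ repeated $N'$ times. By \eqref{datanorm},
\[
\|u_0^\lambda\|_{\F{2}{\cN}}\lesssim\sum_j\|\sqrt{a_j}\|_{\cN}=J\|\sqrt{a^N}\|_{\cN},\qquad
\|u_0^\lambda\|_{\F{r}{q_\alpha}}\lesssim(N')^{\frac1r-\frac12}\sum_j\|\sqrt{a_j}\|_{L^{q_\alpha}} .
\]
Since $J\le C\ell^{-n}$, the first quantity is small for small $\ell$, by \eqref{choiceN}. Choosing $\ell$ small, then $N'$ large, and then $\lambda$ large proves (ii).\qed

\section*{Appendix}
\noindent\textbf{Lemma A.1.} \emph{Let $n\ge2$ and $0<d<n$. The matrix $\mathsf Q$ in \eqref{Qmatrix} is finite, and $\fm(\mathsf Q)>0$.}

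\begin{proof}
We have $\widehat V=i|\Omega|^{-1}e^{-t|\xi|^{2\alpha}}\xi_1\widehat{\one_\Omega}(\xi)\,w$, where $w=\PP(\xi)e_1$. Put $s=\xi_1^2/|\xi|^2$. Then $w_1=1-s$ and $\sum_{i\ge2}w_i^2=s(1-s)$. By Plancherel's theorem,
\[
\fm(\mathsf Q)=c\int_{\R^n}|\xi|^{-2\gamma}P(s)\,|\widehat{\one_\Omega}(\xi)|^2d\xi,\qquad P(s)=s(1-s)\Big(1-\frac{n}{n-1}s\Big),
\]
with $c>0$. This integral, and those for all entries of $\mathsf Q$, converge because $0<2\gamma<n$ and $\widehat{\one_\Omega}\in L^2\cap L^\infty$. Since $\Omega$ is an ellipsoid, $\widehat{\one_\Omega}(\xi)$ is a function of $|\xi|\sqrt{1+3s}$ alone. In polar coordinates,
\[
\fm(\mathsf Q)=c'\int_{S^{n-1}}P(\theta_1^2)\,(1+3\theta_1^2)^{-d/2}\,d\theta,\qquad c'>0 .
\]
The polynomial $P$ is positive on $(0,s_0)$ and negative on $(s_0,1)$, where $s_0=\frac{n-1}n$, and the weight $(1+3s)^{-d/2}$ is strictly decreasing. Hence
\[
\fm(\mathsf Q)>c'(1+3s_0)^{-d/2}\int_{S^{n-1}}P(\theta_1^2)\,d\theta .
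\]
The spherical means of $\theta_1^2$, $\theta_1^4$, $\theta_1^6$ are $\frac1n$, $\frac3{n(n+2)}$, $\frac{15}{n(n+2)(n+4)}$. So the mean of $P(\theta_1^2)$ is $\frac{n-2}{n(n+4)}\ge0$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Ad} D. R. Adams, A note on Riesz potentials, Duke Math. J. 42 (1975), 765--778.
\bibitem{BP} J. Bourgain and N. Pavlovi\'c, Ill-posedness of the Navier--Stokes equations in a critical space in 3D, J. Funct. Anal. 255 (2008), 2233--2247.
\bibitem{BV} L. Brandolese and F. Vigneron, New asymptotic profiles of nonstationary solutions of the Navier--Stokes system, J. Math. Pures Appl. 88 (2007), 64--86.
\bibitem{CLY} Z. Chen, S. Liu and Z. Yin, Non-uniqueness for the hyperdissipative Navier--Stokes equations with arbitrarily small subcritical data, arXiv:2605.29934.
\bibitem{CD} A. Cheskidov and M. Dai, Norm inflation for generalized Navier--Stokes equations, Indiana Univ. Math. J. 63 (2014), 869--884.
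\bibitem{CDP} A. Cheskidov, M. Dai and S. Palasek, Instantaneous Type I blow-up and non-uniqueness of smooth solutions of the Navier--Stokes equations, arXiv:2511.09556.
\bibitem{CH} A. Cheskidov and H. Hou, On non-uniqueness of mild solutions and stationary singular solutions to the Navier--Stokes equations, arXiv:2603.03666.
\bibitem{CM} D. Cioranescu and F. Murat, Un terme \'etrange venu d'ailleurs, in: Nonlinear Partial Differential Equations and their Applications, Coll\`ege de France Seminar II, Pitman, 1982.
\bibitem{CP} M. P. Coiculescu and S. Palasek, Non-uniqueness of smooth solutions of the Navier--Stokes equations from critical data, Invent. Math.; arXiv:2503.14699.
\bibitem{CMP} D. Cruz-Uribe, J. M. Martell and C. P\'erez, Weights, Extrapolation and the Theory of Rubio de Francia, Birkh\"auser, 2011.
\bibitem{DY} C. Deng and X. Yao, Well-posedness and ill-posedness of the 3D generalized Navier--Stokes equations in Triebel--Lizorkin spaces, arXiv preprint, February 2013.
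\bibitem{Fu} M. Fujii, Sharp non-uniqueness for the Navier--Stokes equations in scaling critical spaces, arXiv:2602.19846.
\bibitem{KV} N. J. Kalton and I. E. Verbitsky, Nonlinear equations and weighted norm inequalities, Trans. Amer. Math. Soc. 351 (1999), 3441--3497.
\bibitem{KT} H. Koch and D. Tataru, Well-posedness for the Navier--Stokes equations, Adv. Math. 157 (2001), 22--35.
\bibitem{Ku} D. S. Kurtz, Littlewood--Paley and multiplier theorems on weighted $L^p$ spaces, Trans. Amer. Math. Soc. 259 (1980), 235--254.
\bibitem{LR} P. G. Lemari\'e-Rieusset, Sobolev multipliers, maximal functions and parabolic equations with a quadratic nonlinearity, J. Funct. Anal. 274 (2018), 659--694.
\bibitem{LQZZ} Y. Li, P. Qu, Z. Zeng and D. Zhang, Sharp non-uniqueness for the 3D hyperdissipative Navier--Stokes equations: above the Lions exponent, arXiv:2205.10260.
\bibitem{MV} V. G. Maz'ya and I. E. Verbitsky, Capacitary inequalities for fractional integrals, with applications to partial differential equations and Sobolev multipliers, Ark. Mat. 33 (1995), 81--115.
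\bibitem{Pa} S. Palasek, Arbitrary norm growth in the 3D Navier--Stokes equations, arXiv preprint, 2025.
\bibitem{YZ} X. Yu and Z. Zhai, Well-posedness for fractional Navier--Stokes equations in the largest critical spaces $\dot B^{-(2\beta-1)}_{\infty,\infty}(\R^n)$, Math. Methods Appl. Sci. 35 (2012), 676--683.
\bibitem{Zh} Q. S. Zhang, Global solutions of Navier--Stokes equations with large $L^2$ norms in a new function space, Adv. Differential Equations 9 (2004), 587--624.
\end{thebibliography}
\end{document}
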